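\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\cH{\mathcal H}
\def\cS{\mathcal S}
\def\cE{\mathcal E}
\def\cA{\mathcal A}
\def\cL{\mathcal L}
\def\na{\nabla}
\def\ep{\epsilon}
\def\n{\mathbf n}
\def\m{\mathfrak m}
\def\rr{\mathsf r}
\def\Ric{\mathrm{Ric}}
\def\Rb{\overline{\mathrm{Ric}}}
\def\dist{\mathrm{dist}}
\def\dv{\mathrm{div}}
\def\lan{\langle}
\def\ran{\rangle}

\begin{document}

\title[Singular sets of area-minimizing hypersurfaces]{Sharp size and rectifiability of singular sets of area-minimizing hypersurfaces under a lower Ricci bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
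Let $M_\infty$ be a limit of area-minimizing hypersurfaces in $(n+1)$-manifolds with uniform lower bounds on Ricci curvature and volume, and let $\cS$ be the singular set of the ambient limit. Ding and Mondino--Semola showed that $\cS\cap M_\infty$ has Hausdorff dimension at most $n-2$. We prove that this set is $(n-2)$-rectifiable, that its part of volume density at most $1-\ep$ has a priori bounded $\cH^{n-2}$-measure, and that tangent cones of $M_\infty$ are unique outside an $\cH^{n-2}$-null set. On the smooth manifolds, the set where a minimizer is not nearly Euclidean at scale $r$ has an $r$-neighborhood of volume at most $Cr^3$. The exponent is optimal.
\end{abstract}

\maketitle

\section{Introduction}

The singular set of an $n$-dimensional area-minimizing hypersurface in Euclidean space has dimension at most $n-7$. Naber--Valtorta \cite{NV} strengthened this to rectifiability and a bound on the measure. Cheeger--Jiang--Naber \cite{CJN} made the same advance for the singular strata of noncollapsed Ricci limit spaces. Here we make it for minimizers in such spaces, where the largest part of the singular set comes from the ambient geometry.

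Let $n\ge2$. By an area-minimizing hypersurface we mean the boundary of a set that minimizes perimeter under compactly supported changes. Minimizing currents are treated in Remark \ref{currents}. As in Ding \cite{D}, let $N_i$ be smooth $(n+1)$-manifolds with $\Ric\ge-n\kappa^2$ on $B_{1+\kappa'}(p_i)$ and $\cH^{n+1}(B_1(p_i))\ge v>0$. Suppose that $B_1(p_i)$ converges to $B_1(p_\infty)$ in the Gromov--Hausdorff sense, and that area-minimizing hypersurfaces $M_i\subset B_1(p_i)$ converge to $M_\infty$ in the induced Hausdorff sense. Put
$$\Theta(x,r)=\frac{\cH^{n+1}(B_r(x))}{V_\kappa(r)},\qquad \Theta(x)=\lim_{r\to0}\Theta(x,r),$$
where $V_\kappa(r)$ is the volume of an $r$-ball in the space form of curvature $-\kappa^2$. The singular set $\cS$ of $B_1(p_\infty)$ is the union of the closed sets $\cS_\ep=\{\Theta\le1-\ep\}$, $\ep>0$.

Ding \cite[Theorem 1.2]{D} proved that $\dim(\cS\cap M_\infty)\le n-2$, and that the singular set of $M_\infty$ outside $\cS$ has dimension at most $n-7$. Mondino--Semola \cite{MS} obtained these bounds independently in RCD spaces, together with a Minkowski-type estimate of ambient codimension two. Fiorani--Mondino--Semola \cite{FMS} bounded the dimensions of all the strata, and Cucinotta--Fiorani \cite{CF} treated two-sided Ricci bounds. For the related one-phase free boundary problem, Bellati--Wang \cite{BW} recently proved Minkowski estimates with an arbitrarily small loss in the exponent. We prove the estimate with no loss, and describe the structure of the set. Let $C_a$ denote the two-dimensional cone of angle $2\pi a$.

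\begin{theorem}\label{main}
In the situation above the following hold.
\begin{itemize}
\item[(i)] For $\ep,t\in(0,1)$ there is $C=C(n,\kappa,v,\ep,t)$ such that $P=M_\infty\cap\cS_\ep\cap\overline{B_t(p_\infty)}$ satisfies
$$\cH^{n+1}(B_r(P))\le Cr^3\quad\text{for all }r>0,\qquad \cH^{n-2}(P)\le C.$$
\item[(ii)] $\cS\cap M_\infty$ is countably $(n-2)$-rectifiable.
\item[(iii)] At $\cH^{n-2}$-a.e. $x\in M_\infty$ the pair $(B_1(p_\infty),M_\infty)$ has a unique tangent, namely $(\R^{n-1}\times C_a,\ \R^{n-2}\times C_a)$ with $a=\Theta(x)$.
\end{itemize}
\end{theorem}

By (iii) and the convergence of area \cite[Theorem 1.1]{D}, the density of $M_\infty$ exists outside an $\cH^{n-2}$-null set. Whether it exists everywhere is a question in \cite{FMS}.

Theorem \ref{main} follows from an estimate on smooth manifolds. For $y\in M$, call $B_r(y)$ \emph{$\ep$-regular} if there is an $\ep r$-Hausdorff approximation $B_r(y)\to B_r(0)\subset\R^{n+1}$ under which the signed distance to $M$ differs from a coordinate function by at most $\ep r$.

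\begin{theorem}\label{effective}
Let $B_2(p)\subset\subset N^{n+1}$ satisfy $\Ric\ge-n\kappa^2$ and $\cH^{n+1}(B_1(p))\ge v$, and let $M$ be area-minimizing in $B_2(p)$. For each $\ep>0$ there are $C,\tau>0$, depending only on $n,\kappa,v,\ep$, with the following properties.
\begin{itemize}
\item[(i)] If the balls $B_{t_l}(y_l)$ are disjoint, with $y_l\in M\cap B_1(p)$, $t_l\le1$ and $\Theta(y_l,\tau t_l)\le1-\ep$, then $\sum_l t_l^{n-2}\le C$.
\item[(ii)] For $0<r<1$, the set of $y\in M\cap B_1(p)$ for which $B_r(y)$ is not $\ep$-regular has an $r$-neighborhood of volume at most $Cr^3$.
\end{itemize}
\end{theorem}

The exponents are sharp: take $N_i=\Sigma_i\times\R^{n-1}$ and $M_i=\Sigma_i\times\R^{n-2}$, where $\Sigma_i$ are smooth convex surfaces converging to one with a cone point. The limit surface may have infinitely many cone points, so $\cS_\ep$ cannot be replaced by $\cS$ in Theorem \ref{main}(i).

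The ambient estimate of \cite{CJN} gives only $r^2$, since $M$ crosses the codimension two singularities. The method of \cite{NV} needs a monotonicity formula for area, which is not available under a Ricci bound. We replace that formula by the stability bound on $\int_M|A|^2$. It scales like $r^{n-2}$, and so it controls a square function on sets of dimension $n-2$. To use it we must pass between integrals over $M$ and ambient Hessian estimates, which we do in \S3 and \S4. In \S5 we follow a single chain of balls along which the density of a packing cannot drop. The theorems are proved in \S6 and \S7.

Several ideas are borrowed. The square function estimate with an inductive upper Ahlfors bound, and the covering by density jumps, come from \cite{NV,CJN}. Lemma \ref{smooth} and the first step of Lemma \ref{charts} are versions of the sharp Poisson estimate and the transformation theorem of \cite{CJN}. Lemma \ref{aeflat} is related to Anderson's splitting theorem \cite{A1}. Lemma \ref{improve} uses De Giorgi's blow-up with a non-concentration estimate in the spirit of Simon \cite{S2}. The final step is Bate's rectifiability criterion \cite{B}.

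\textbf{Remark.} We do not prove that the singular set outside $\cS$ is $(n-7)$-rectifiable; our use of stability is tied to the dimension $n-2$. The proof also needs the smooth approximations, so it does not cover arbitrary minimizers in RCD spaces.

\section{Preliminary}

Put $k=n-2$. In \S2--\S6, $N$ is smooth and $M=\partial E$. We assume that $\Ric\ge-n\kappa^2$, that $\Theta\ge v$, and that $E$ is minimizing, on a relatively compact ball much larger than the balls under discussion. Their radii satisfy $\kappa r\le1$. When we rescale, we rescale $\kappa$ too. Constants $C,c$ depend on $n,v$, and from \S5 on also on $\ep$. The function $\Theta(x,r)$ is nonincreasing in $r$. With $\Rb(Y)=\Ric(Y,Y)+2n\kappa^2|Y|^2\ge0$ we have
\begin{equation}\label{CS}
|\Ric(Y,Z)|^2\le\Rb(Y)\,\Rb(Z).
\end{equation}
Let $\rho$ be the signed distance to $M$, positive in $E$. Let $\nu=\na\rho$ be the unit normal of $M$ and $A$ its second fundamental form. We use the following known facts.

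(P1) $M$ is smooth outside a closed set of dimension at most $n-7$, which does not affect our integrations by parts. The measure $\m=n\kappa^2|\rho|-\Delta|\rho|$ on $N\setminus M$ is nonnegative, and for $y\in M$
\begin{equation}\label{basic}
cr^n\le\cH^n(M\cap B_r(y))\le Cr^n,\qquad \int_{M\cap B_r(y)}|A|^2\le Cr^{n-2}.
\end{equation}
See \cite{D,MS}; the last bound is the stability inequality.

(P2) If $\kappa_i\to0$ and the assumptions hold on balls with radii tending to infinity, then $(N_i,E_i)$ subconverges to a pair $(X,F)$, which we call a \emph{limit pair}. Here $X$ is a noncollapsed RCD$(0,n+1)$ space without codimension one singularities, and $F$ is a global perimeter minimizer. Volumes, boundaries and signed distances converge. If $\Theta(y,\cdot)$ is constant, then $X$ is a cone with vertex $y$. See \cite{CC1,CC2,ANRV,MS}. Tangents of limit pairs are limit pairs.

(P3) The Sobolev and Poincar\'e inequalities and the interior gradient estimate hold, and there are cutoff functions with bounded gradient and Laplacian. Under the convergence in (P2), bounded solutions of $\Delta u=\mathrm{const}$ subconverge locally uniformly and in $W^{1,2}_{loc}$, and every Lipschitz function on $X$ is such a limit of Lipschitz functions. The space $X$ splits off $\R^m$ exactly when there are $m$ harmonic functions on large balls of $N_i$ whose gradients become orthonormal, and whose Hessians tend to zero, in $L^2$. These functions converge to the coordinates. See \cite{CC1,AH}.

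(P4) In a limit pair, every $y\in\partial F$ outside a set of dimension at most $k-1$ has a tangent of the form $(\R^k\times Z,\R^k\times G)$ \cite{FMS}. For $k=0$ there are no exceptional points.

A \emph{model} is a pair $X_a=\R^{k+1}\times C_a$, $F_a=\{x_{k+1}>0\}$, with $0<a\le1$. Its \emph{axis} is $\R^{k+1}\times\{\text{tip}\}$. Its \emph{edge} is the $k$-plane in which the axis meets $\partial F_a$. By separation of variables, homogeneous harmonic functions on $\R^m\times C_a$ have degrees $i+j/a$ with integers $i,j\ge0$. Hence
\begin{equation}\label{gap}
\text{if $a\le1-\ep$, those of degree less than $1+\ep$ are affine functions of $\R^m$.}
\end{equation}

For $y\in M$, call $B_t(y)$ \emph{$\eta$-flat} if, after rescaling to $t=1$, we have $\kappa\le\eta$ and there is an $\eta$-Hausdorff approximation $\Phi$ from $B_{1/\eta}(y)$ to $B_{1/\eta}(\Phi(y))$ in some $X_a$, with $|\rho-x_{k+1}\circ\Phi|\le\eta$. The point $\Phi(y)$ need not be near the axis. Nearby balls of comparable radius are then $C\eta$-flat. The $\ep$-regularity theorem of \cite{MS} (see also \cite[\S4]{D}), with Colding's volume rigidity, gives the following.

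(P5) For each $\eta>0$ there is $\ep>0$ such that, if $B_t(y)$ is $\ep$-flat and $\Theta(y,t)\ge1-\ep$, then $B_s(y)$ is $\eta$-flat and $\eta$-regular for all $s\le t$.

\begin{lemma}\label{smooth}
Let $\iota\in\{0,1\}$. Suppose that $|f|+|\na f|\le C$ on $B_3$, that $|\na f|^2-2\iota f$ is a.e. constant, and that $\sigma=\Delta f-\iota(n+1)$ is a measure. Let $\hat f$ solve $\Delta\hat f=\iota(n+1)$ with $u=\hat f-f\in W^{1,2}_0(B_2)$. Then $|\na\hat f|\le C$ on $B_1$, and
$$\int_{B_2}\big(|u|+|\na u|+|\na u|^2\big)+\int_{B_1}\big(|\na^2\hat f-\iota g|^2+\Rb(\na\hat f)\big)\le C\big(|\sigma|(B_2)+\kappa^2\big).$$
\end{lemma}

\begin{proof}
Let $s=|\sigma|(B_2)$. The maximum principle gives $|u|\le C$, so $\int|\na u|^2=\int u\,d\sigma\le Cs$. If $|Y|\le1$, the solution $\zeta\in W_0^{1,2}(B_2)$ of $\Delta\zeta=\dv Y$ is bounded by $C$, by Stampacchia's estimate. Thus $\int\lan Y,\na u\ran=\int\zeta\,d\sigma\le Cs$, which bounds $u$ in $W^{1,1}$. It follows that $|\na\hat f|^2-2\iota\hat f$ is within $Cs$ of a constant in $L^1$. Now integrate Bochner's formula
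$$\tfrac12\Delta\big(|\na\hat f|^2-2\iota\hat f\big)=|\na^2\hat f-\iota g|^2+\Ric(\na\hat f,\na\hat f)$$
against a cutoff function from (P3), and use the gradient estimate.
\end{proof}

\section{Estimates near area-minimizing hypersurfaces}

Let $u$ be Lipschitz with compact support. Comparing $E$ with $E\setminus\{|u|>s\}$ and integrating in $s$ gives the trace inequality
\begin{equation}\label{trace}
\int_M|u|\le\int_E|\na u|.
\end{equation}
The same holds with $N\setminus E$ in place of $E$, and both extend to $W^{1,1}$.

\begin{lemma}\label{layer}
For Lipschitz $\chi\ge0$ with compact support,
\begin{equation}\label{layer1}
\int(\chi-|\rho|)_+\,d\m\le\int_{\{|\rho|<\chi\}}\Big(\frac12|\na\chi|^2+n\kappa^2\chi^2\Big).
\end{equation}
Consequently, for $y\in M$ and $t\le1$,
\begin{equation}\label{layer2}
|\Delta\rho|\big(B_1(y)\cap\{|\rho|<t\}\big)\le Ct^2.
\end{equation}
\end{lemma}

\begin{proof}
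Let $u=(\chi-|\rho|)_+$ and test $\Delta\rho$ on $E$ against $u\min\{\rho/s,1\}$. The Heintze--Karcher inequality gives $\limsup_{s\to0}s^{-1}\int_{\{0<\rho<s\}}u\le\int_Mu$. With \eqref{trace} we get
$$-\int_Eu\,\Delta\rho\le\int_E\big(\lan\na u,\na\rho\ran+|\na u|\big).$$
Where $u>0$, the integrand is at most $\frac12|\na u+\na\rho|^2=\frac12|\na\chi|^2$. Adding the same estimate on the other side gives \eqref{layer1}. For \eqref{layer2}, let $\chi$ be $2t$ times a cutoff function. The set $\{|\rho|<2t\}\cap B_2(y)$ has volume at most $Ct$, and $\Delta\rho$ does not charge $M$.
\end{proof}

Next we extend the normal to a vector field whose Ricci curvature is integrable.

\begin{lemma}\label{normal}
There is a vector field $\n\in W^{1,2}_{loc}$ with $|\n|\le C$, continuous outside the singular set of $M$ and equal to $\nu$ on $M$, such that $e=|\na\n|^2+\Rb(\n)+\rho^{-2}|\n-\na\rho|^2$ satisfies
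$$t^{1-n}\int_{B_t(y)}e\le C\qquad\text{for }y\in M.$$
If $B_t(y)$ is $\eta$-flat, the left side tends to zero with $\eta$, uniformly.
\end{lemma}

\begin{proof}
Take a Whitney cover of $N\setminus M$ by balls $B^l=B_{s_l}(y_l)$ with $s_l=|\rho(y_l)|/10$, and a subordinate partition of unity $\chi_l$ with $|\na\chi_l|\le C/s_l$. Let $\rho_l$ be the harmonic replacement of $\rho$ on $2B^l$, and put $\n=\sum\chi_l\na\rho_l$. Near a regular point of $M$ the function $\rho$ is smooth, so $\n$ extends continuously by $\nu$. We have
$$\na\n=\sum\chi_l\na^2\rho_l+\sum\na\chi_l\otimes(\na\rho_l-\na\rho),\qquad\Rb(\n)\le\sum\chi_l\Rb(\na\rho_l).$$
By Lemma \ref{smooth}, the ball $B^l$ contributes at most $Cs_l^{-1}|\Delta\rho|(2B^l)+C\kappa^2s_l^{n+1}$ to $\int e$. Let $t=1$. By \eqref{layer2}, the balls with $s_l\in[s,2s]$ contribute at most $Cs$, which is summable over dyadic $s$.

In an $\eta$-flat ball, $\rho$ is uniformly close to a harmonic function $h$. For a fixed cutoff $\chi$ supported away from $M$, $\int\chi\Delta\rho=\int(\rho-h)\Delta\chi$ therefore tends to zero with $\eta$. Since $\m\ge0$, so does the contribution of each fixed $s$.
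\end{proof}

The last two lemmas of this section concern limit pairs.

\begin{lemma}\label{aeflat}
Let $(X,F)$ be a limit pair. Then $\cH^k$-a.e. point of $\partial F$ has a model among its tangents. If $a<1$ and $\{y\in\partial F:\Theta(y,\cdot)\equiv a\}$ has positive $\cH^k$-measure, then $X=X_a$ and this set lies on the axis.
\end{lemma}

\begin{proof}
By (P4) it suffices to show that a limit pair $(\R^k\times Z,\R^k\times G)$, with $Z$ a cone, is a model. Inequality \eqref{layer1} passes to the limit, with $\kappa=0$ and with $\{|\rho|\le\chi\}$ on the right. Take $\chi=t\zeta(x/R')\zeta_R(z)$, where $\zeta$ is a cutoff on $\R^k$ and $\zeta_R$ is the logarithmic cutoff on $Z$ between the radii $R$ and $R^2$. Divide by $(R')^k$ and let $R'\to\infty$. In $Z$, the set $\{|\rho|\le t\}\cap B_s$ has volume at most $Cts^2$ for $s\ge t$. So the right side becomes $O(t^3/\log R)$. Since $\m$ is invariant under $\R^k$, we conclude that $\m=0$.

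With \eqref{layer2}, this shows that $|\Delta\rho_i|\to0$ locally on the approximating manifolds. By Lemma \ref{smooth} and (P3), $\rho$ is the coordinate of a line factor of $Z$. The remaining factor is some $C_a$, by (P2). The second assertion follows because a cone equals its tangent at a vertex.
\end{proof}

\begin{lemma}\label{improve}
Given $\ep>0$, there is $\eta_*>0$ with the following property. For each $\eta>0$ there is $\lambda>0$ such that, if $(X_a,F)$ is a limit pair with $a\le1-\ep$, $o\in\partial F$ lies on the axis, and $B_1(o)$ is $\eta_*$-flat, then $B_t(o)$ is $\eta$-flat for all $t\le\lambda$.
\end{lemma}

\begin{proof}
Let $\mathsf x(t)^2=\inf_\ell t^{-n-2}\int_{\partial F\cap B_t(o)}\ell^2$, where $\ell$ ranges over affine functions of $\R^{k+1}$ with $|\na\ell|=1$. By compactness, $\mathsf x(1)$ is small if $\eta_*$ is, and $B_t(o)$ is $\eta$-flat if $\mathsf x(4t/\eta)$ is small enough. So it suffices to find $\theta\in(0,\frac14)$ such that $\mathsf x(\theta)\le\frac12\mathsf x(1)$ whenever $\mathsf x(1)$ is small.

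Take a sequence with $\mathsf x_i=\mathsf x_i(1)\to0$, optimal functions $\ell_i$, and $a_i\to a$. Let $s$ be the distance to the axis and $\zeta$ a radial cutoff. The fields $\zeta^2\ell_i\na\ell_i$ and $\zeta^2\ell_i^2(s+\varepsilon)^{-1/2}s\na s$ generate bi-Lipschitz flows preserving the axis, so their first variations vanish. The divergence of $s\na s$ along any hypersurface is at least $1$. Letting $\varepsilon\to0$, we obtain
$$\int_{\partial F_i\cap B_{1/2}(o)}\big(|\na^{\partial F_i}\ell_i|^2+s^{-1/2}\ell_i^2\big)\le C\mathsf x_i^2 .$$
Away from the axis the space is flat, and by De Giorgi's theorem $\partial F_i$ is the graph of a function $u_i\to0$ over $\{\ell_i=0\}$. A subsequence of $u_i/\mathsf x_i$ converges to a harmonic function $u$ of finite energy on a ball of $\R^k\times C_a$ with the edge removed. The edge has zero capacity, so $u$ is harmonic across it. The weight $s^{-1/2}$ prevents $\ell_i^2/\mathsf x_i^2$ from concentrating at the axis. Correcting $\ell_i$ by the affine part of $u$ and using \eqref{gap}, we get $\limsup\mathsf x_i(\theta)/\mathsf x_i\le C\theta^{\ep}$. Choose $\theta$ with $C\theta^\ep<\frac12$.
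\end{proof}

\section{Conical structure at singular points}

Fix $\ep>0$, and let $\tau,\eta>0$ be small. A ball $B_t(x)$ with $x\in M$ is \emph{singular} if $\Theta(x,\tau t)\le1-\ep$. It is \emph{admissible} if moreover $t\le1$ and $B_r(x)$ is $\eta$-flat for all $r\in[t,1]$. We write $o(1)$ for a quantity that tends to zero with $\tau+\eta$, uniformly in the manifold, the points and the scales. If $B_t(x)$ is admissible and $t/C\le r\le C$, then volume convergence gives:
\begin{equation}\label{edge}
\begin{gathered}
\text{at scale $r$ the pair is $o(1)$-close to a model with $a\le1-\ep$,}\\
\text{and $x$ is $o(1)$-close to its edge.}
\end{gathered}
\end{equation}

Let $d_x=d(x,\cdot)$, $\sigma_x=\Delta(d_x^2/2)-(n+1)$, and
$$\cE(x,r)=r^{-n-1}|\sigma_x|(B_{200r}(x))+\kappa^2r^2.$$
Laplacian comparison gives $\sigma_x\le C\kappa^2d_x^2$. Testing $\sigma_x$ against a radial cutoff then yields $\cE(x,r)\le C(\Theta(x,200r)-\Theta(x,400r)+\kappa^2r^2)$. Hence the sum of $\cE(x,r)$ over dyadic $r\le1$ is at most $C$, and $\cE=o(1)$ in the situation of \eqref{edge}.

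Let $b=b_{x,r}$ solve $\Delta b=n+1$ on $B_{200r}(x)$ with boundary values $d_x^2/2$. Put $q=q_{x,r}=\lan\na b,\nu\ran$ on $M$. When $N$ and $M$ are cones at $x$, we have $q=0$. Rescale to $r=1$. Lemma \ref{smooth} gives $|\na b|\le C$ and $|b-d_x^2/2|=o(1)$ on $B_{100}(x)$, and
\begin{equation}\label{b1}
\int_{B_{100}(x)}|\na^2b-g|^2+\Rb(\na b)\le C\cE,\qquad\big\||\na b|^2-2b\big\|_{W^{1,1}(B_{100}(x))}\le C\sqrt\cE.
\end{equation}
By \eqref{trace}, the second bound also holds in $L^1(M\cap B_{90}(x))$. The function $b_{x,1}-b_{x,1/2}$ is harmonic with $L^1$ norm at most $C\cE$, so
\begin{equation}\label{b2}
\|b_{x,1}-b_{x,1/2}\|_{C^1(B_{50}(x))}\le C\cE(x,1).
\end{equation}
The next two lemmas are stated at this unit scale.

\begin{lemma}\label{transport}
Let $\iota\in\{0,1\}$. Suppose that $\Delta f=\iota(n+1)$ and $|\na f|\le C$ on $B_{50}(x)$, and that $Q=\int_{B_{50}(x)}|\na^2f-\iota g|^2+\Rb(\na f)\le C$. If $\zeta$ has compact support in $B_{50}(x)$ and $|\zeta|+|\na\zeta|\le C$, then for $m=1,2$
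$$\Big|\int_Mq^m\big(\lan\na^M\zeta,\na f\ran+\iota n\zeta\big)\Big|\le C\Big(\int_{M\cap B_{50}(x)}|A|+\sqrt\cE+\sqrt Q\Big).$$
\end{lemma}

\begin{proof}
Put $H_f=\na^2f-\iota g$ and $H_b=\na^2b-g$. Both are trace-free, so $\dv_M\na f=\iota n-H_f(\nu,\nu)$. For tangent $Y$ we have $Yq=H_b(\nu,Y)+A(\na^Mb,Y)$. Since $\int_M\dv_M(\zeta q^m\na f)=0$, the integral to be estimated equals
$$\int_M\zeta q^mH_f(\nu,\nu)-m\int_M\zeta q^{m-1}\big(H_b(\nu,\na^Mf)+A(\na^Mb,\na^Mf)\big).$$
The term with $A$ is bounded directly. For the others we use $\dv H_f=\Ric(\na f,\cdot)$. For a compactly supported field $Z$, the divergence theorem and \eqref{CS} give
$$\Big|\int_MH_f(\nu,Z)\Big|=\Big|\int_E\lan H_f,\na Z\ran+\Ric(\na f,Z)\Big|\le\sqrt Q\Big(\int|\na Z|^2+\Rb(Z)\Big)^{1/2},$$
and likewise for $H_b$. Let $\tilde q=\lan\na b,\n\ran$. Use $Z=\zeta\tilde q^m\n$ for $H_f$, and $Z=\zeta\tilde q^{m-1}(\na f-\lan\na f,\n\ran\n)$ for $H_b$. These are combinations of $\n$ and $\na f$ with coefficients bounded in $L^\infty\cap W^{1,2}$. By Lemma \ref{normal}, $\int|\na Z|^2+\Rb(Z)\le C$.
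\end{proof}

For $\eta_1>0$, let $U$ be the set of $y\in M$ such that $s^{1-n}\int_{B_s(y)}e>\eta_1$ for some $s\le1$ (before rescaling).

\begin{lemma}\label{JN}
For each $\ep_1>0$ there is $\eta_1>0$ such that, if $\tau,\eta$ are small,
$$\int_{M\cap B_2(x)}|q|^3\le\ep_1\int_{M\cap B_3(x)}q^2+C(\ep_1)\big(\cE+\cH^n(U\cap B_2(x))\big).$$
\end{lemma}

\begin{proof}
We have $\na\tilde q=\n+H_b\n+\lan\na b,\na\n\ran$. By Lemma \ref{normal}, $\na(\tilde q-\rho)$ is $o(1)$ in $L^2(B_4(x))$. Also $|\tilde q-\rho|\le Cd_x$ up to an error that is $o(1)$ in $L^2$. The Poincar\'e inequality therefore shows that $\tilde q-\rho$ is $o(1)$ in $W^{1,2}$, and \eqref{trace} gives $\int_{M\cap B_3(x)}|q|=o(1)$.

We now use a stopping time argument of John--Nirenberg type. Let $\lambda=\ep_1/2$, and let $\Omega$ be the set of regular points of $M\cap B_2(x)\setminus U$ where $|q|>\lambda$. For $y\in\Omega$, let $s_y$ be the largest dyadic $s\le1/100$ with $\fint_{M\cap B_s(y)}|q|>\lambda/2$. Then $s_y=o(1)$. Select disjoint balls $B^l=B_{s_l}(y_l)$ among these such that the balls $8B^l$ cover $\Omega$. Then
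$$\sum s_l^n\le C\lambda^{-2}\int_{M\cap B_3(x)}q^2 .$$
The mean of $|q|$ on $M\cap8B^l$ is at most $\lambda/2$. By \eqref{trace}, the Poincar\'e inequality and $y_l\notin U$,
$$\lambda\,\cH^n(\Omega\cap8B^l)\le C\int_{16B^l}|\na\tilde q|\le C(s_l+\sqrt{\eta_1})s_l^n+C\eta_1^{-1/2}s_l\int_{16B^l}|H_b|^2.$$
The balls $16B^l$ of any one radius have bounded overlap, so $\sum_ls_l\int_{16B^l}|H_b|^2\le C\cE$. Thus
$$\cH^n(\Omega)\le C\lambda^{-3}\big(o(1)+\sqrt{\eta_1}\big)\int_{M\cap B_3(x)}q^2+C\lambda^{-1}\eta_1^{-1/2}\cE.$$
Since $|q|\le C$, the lemma follows for small $\eta_1$.
\end{proof}

Define
$$\alpha(x,r)=r^{-n}\int_{M\cap B_{50r}(x)}\big(r|A|+1_U\big).$$

\begin{proposition}\label{height}
There is $\eta_1=\eta_1(n,v)$ such that the following holds for small $\tau,\eta$. To each admissible ball $B_t(x)$ one can assign numbers $\beta(x,r)$, for dyadic $r\in[t/20,1]$, with
\begin{equation}\label{beta}
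\sqrt{\cE(x,r)}\le\beta(x,r)\le C,\quad\beta(x,2r)\le2\beta(x,r),\quad\sum_r\beta(x,r)^2\le C+C\sum_r\alpha(x,r)^2,
\end{equation}
and with the following property. Let $x_0,x,x'$ be centers of admissible balls of radii at most $20r$, with $x,x'\in B_{10r}(x_0)$. Put $\beta=\beta(x,r)+\beta(x',r)$, rescale to $r=1$, and let $w=b_{x'}-b_x$. Then
\begin{equation}\label{flux}
\Big|\int_M\phi(b_x)\lan\na w,\nu\ran\Big|\le C\beta,
\end{equation}
where $\phi:\R\to[0,1]$ is a fixed smooth function equal to $1$ on $(-\infty,1]$ and to $0$ on $[\frac32,\infty)$. Moreover, if $h$ is harmonic on $B_{20}(x_0)$ with $|\na h|\le1$, then
\begin{equation}\label{value}
|h(x')-h(x)|\le C\beta+C\int_{B_{20}(x_0)}|\lan\na h,\na w\ran|.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: changing the radius.} On $B_{100r}(x)$ the function $\phi(b_{x,r}/r^2)$ is supported in $B_{2r}(x)$, and it equals $1$ on $B_r(x)$. We extend it by zero. Put
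$$S_m(r)=r^{-n-m}\int_Mq_{x,r}^m\,\phi(b_{x,r}/r^2),\qquad S=|S_1|+S_2,\qquad\omega=\alpha+\sqrt\cE.$$
Both $S$ and $\omega$ are bounded by $C$. Rescale to $r=1$, and let $\zeta_s=\phi(b/s^2)$ for $\frac12\le s\le1$. We have
$$s\,\partial_s(s^{-n}\zeta_s)=-s^{-n}(n\zeta_s+2bs^{-2}\phi'),\qquad\lan\na^M\zeta_s,\na b\ran=s^{-2}\phi'\,(|\na b|^2-q^2).$$
Apply Lemma \ref{transport} with $f=b$, integrate in $s$, and use \eqref{b1} and \eqref{b2}. This gives
$$|S_m(1)-2^{-m}S_m(\tfrac12)|\le C\omega(1)+C\int_{M\cap B_2(x)}|q|^3 .$$
Also $\int_{M\cap B_3(x)}q^2\le CS_2(4)+C\cE(x,4)$. Choose $\ep_1=\ep_1(n,v)$ small in Lemma \ref{JN}; this fixes $\eta_1$. We obtain
$$S(r)\le\tfrac12S(r/2)+\tfrac14S(4r)+C\omega(4r).$$
Taking $\ell^2$ norms over dyadic $r\in[t/20,1]$ gives $\sum S^2\le C+C\sum\alpha^2$. Define
$$\beta(x,r)=\frac tr+r+\sum_{s}\min\Big\{\frac sr,\frac rs\Big\}\big(S(s)+\omega(s)\big),$$
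with $s$ in the same range. Then \eqref{beta} holds by Young's convolution inequality. Since $\beta(x,r)\ge r$, it remains to prove \eqref{flux} and \eqref{value} for $r\le1/32$.

\emph{Step 2: changing the center.} Write $b,q$ for the functions at $x$ and $b',q'$ for those at $x'$. Let $c_0$ be the mean of $|\na w|^2$ on $B_{20}(x_0)$. By \eqref{b1} and the Poincar\'e inequality, $|\na w|^2-c_0$ is $O(\beta)$ in $W^{1,1}$. For $0\le\theta\le1$ set
$$b_\theta=(1-\theta)b+\theta b'-\tfrac12\theta(1-\theta)c_0,\qquad\phi_\theta=\phi(b_\theta).$$
By \eqref{edge}, $b_\theta$ is $o(1)$-close to half the squared distance from a point of the edge between $x$ and $x'$. So $\phi_\theta$ is supported in $B_{13}(x_0)$. Now
$$\lan\na b_\theta,\na w\ran=\tfrac12(|\na b'|^2-|\na b|^2)+(\theta-\tfrac12)|\na w|^2,\qquad\partial_\theta b_\theta=w+(\theta-\tfrac12)c_0.$$
Therefore
\begin{equation}\label{shift}
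\partial_\theta\phi_\theta=\lan\na\phi_\theta,\na w\ran+O(\beta)\qquad\text{in $L^1(N)$ and in $L^1(M)$.}
\end{equation}
On $M$, the normal part of $\lan\na\phi_\theta,\na w\ran$ is at most $C(q^2+q'^2)$ in absolute value. Its integral is $O(\beta)$, by the bounds on $S_2(32)$ at $x$ and $x'$. Apply Lemma \ref{transport} at $x'$ with $f=w$, $\iota=0$ and $m=1$. It gives $\frac d{d\theta}\int_Mq'\phi_\theta=O(\beta)$. The integrals $\int_Mq'\phi_1$ and $\int_Mq\phi_0$ are values of $S_1$, hence $O(\beta)$. So $\int_M(q'-q)\phi_0=O(\beta)$, which is \eqref{flux}.

\emph{Step 3: values of harmonic functions.} Let
$$J(s)=s^{-n-1}\int(h-h(x))\phi(b_{x,s}/s^2).$$
Then $|J(s)|\le Cs$. The field $\zeta_s\na b$ is the gradient of a compactly supported function, so $\int(h-h(x))\dv(\zeta_s\na b)=0$. Differentiating in $s$ as in Step 1 gives $|J(s)-J(s/2)|\le Cs\sqrt{\cE(x,s)}$. Summing down to the radius of the admissible ball, we get $J(1)=O(\beta)$. The same holds at $x'$. Finally, \eqref{shift} and $\Delta w=0$ give
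$$\frac d{d\theta}\int(h-h(x))\phi_\theta=-\int\phi_\theta\lan\na h,\na w\ran+O(\beta).$$
Since $\int\phi_1\ge c$, these estimates prove \eqref{value}.
\end{proof}

\section{Packing estimates in flat balls}

From now on $\ep$ is so small that, by (P5) and Lemma \ref{normal}, an $\ep$-flat ball $B_t(y)$ with $\Theta(y,t)\ge1-\ep$ satisfies $s^{1-n}\int_{B_s(y)}e\le\eta_1$ for all $s\le t$. This is no loss in Theorem \ref{effective}(i).

We first construct charts that change only to second order from one scale to the next. Let $k\ge1$, let $\cA$ be a finite set of centers of admissible balls $B_{t_x}(x)$, and let $K=K(n,v,\ep)$ be a large power of $2$. A \emph{chain} consists of dyadic radii $r_j=K^{-j}r_0\le1$ and points $x_j\in\cA$ such that, with $\cA_j=\cA\cap B_{10r_j}(x_j)$:
\begin{itemize}
\item $t_x\le20r_j$ for all $x\in\cA_j$, and $x_j\in\cA_{j-1}$ for $j\ge1$;
\item for $j\ge1$ we are given numbers $\xi_j$ and points $z_0,\dots,z_k\in\cA_j\cap\cA_{j-1}$ with $\beta(z_l,r_j)\le\xi_j$, each $z_l$ being at distance at least $c_2r_j$ from the affine span of its predecessors.
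\end{itemize}
In the last condition $c_2>0$ is fixed, and $\cA_j$ is identified with a subset of the edge up to $o(1)r_j$, by \eqref{edge}. The constants in the next lemma may depend on $c_2$, but $K$ does not.

\begin{lemma}\label{charts}
Along a chain, as long as $\sum_{i<j}\xi_i^2\le c$, there are maps $\pi_j$ into $\R^k$ and numbers $\gamma_j$, determined by the chain up to index $j$, such that for $x,x'\in\cA_j$
\begin{align}
\textstyle\sum_{1\le i\le j}\gamma_i^2&\le o(1)+C\textstyle\sum_{1\le i\le j}\xi_i^2,\label{c1}\\
|\pi_j(x)-\pi_{j-1}(x)|&\le Cr_j\gamma_j\big(\gamma_j+\beta(x,r_j)\big)\qquad(j\ge1),\label{c2}\\
\big||\pi_j(x)-\pi_j(x')|-d(x,x')\big|&\le r_j\big(o(1)+C\textstyle\sum_{1\le i\le j}\xi_i^2\big).\label{c3}
\end{align}
\end{lemma}

\begin{proof}
Let $D_j=B_{40r_j}(x_j)$. On harmonic functions modulo constants we use the inner product $(f,h)_j=\fint_{D_j}\lan\na f,\na h\ran$, with norm $\|\cdot\|_j$ and distance $\dist_j$. Let $\cL_j$ be the span of harmonic functions $u_1,\dots,u_{k+1}$ on $2D_j$ that approximate the coordinates of the model as in (P3).

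\emph{Step 1: one space of functions for all scales.} By \eqref{gap} and compactness, if $K$ is large then each harmonic $f$ on $D_{j-1}$ satisfies
\begin{equation}\label{decay0}
\dist_j(f,\cL_{j-1})\le\tfrac18\dist_{j-1}(f,\cL_{j-1}).
\end{equation}
This holds for any choice of $x_j\in\cA_{j-1}$. On $D_j$ the spaces $\cL_{j-1}$ and $\cL_j$ are $o(1)$-close, and $\|\cdot\|_j=(1+o(1))\|\cdot\|_{j-1}$ on $\cL_{j-1}$.

Put $V=\cL_0$, and let $\delta_j$ be the largest $\dist_j$ from a unit element of $V$ to $\cL_j$. Then
$$\delta_j\le\frac{\frac18\delta_{j-1}+o(1)}{1-C\delta_{j-1}-o(1)},$$
so $\delta_j=o(1)$ uniformly in $j$. It follows that $\|\cdot\|_j=(1+o(1))\|\cdot\|_{j-1}$ on $V$. Applying \eqref{decay0} to $f$ minus its projection to $V$, we also get
\begin{equation}\label{decay}
\dist_j(f,V)\le\tfrac14\dist_{j-1}(f,V).
\end{equation}

\emph{Step 2: the tangential functions.} For $j\ge1$ let $W_j$ be the span of the functions $b_{z_l,r_j}-b_{z_0,r_j}$. It is $o(1)$-close to the span of $u_1,\dots,u_k$. We claim that for $x\in\cA_j$
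\begin{equation}\label{coplanar}
\dist_j(b_{x,r_j}-b_{z_0,r_j},W_j)\le Cr_j\beta,\qquad\text{where }\beta=\xi_j+\beta(x,r_j).
\end{equation}
Let $r_j=1$, and let $f$ be the component of $b_x-b_{z_0}$ orthogonal to $W_j$. It is a combination of $b_x-b_{z_0}$ and the $b_{z_l}-b_{z_0}$ with bounded coefficients. By \eqref{b1} and \eqref{flux},
$$\|\na^2f\|_{L^2(D_j)}+\Big|\int_M\phi(b_{z_0})\lan\na f,\nu\ran\Big|\le C\beta.$$
Use \eqref{decay0} for the concentric ball $K^{-1}D_j$ to choose $\ell\in\cL_j$. The Poincar\'e inequality for $|\na(f-\ell)|$ on $D_j$ then gives
$$\dist_j(f,\cL_j)\le\|f-\ell\|_j\le\tfrac18\dist_j(f,\cL_j)+C\beta+o(1)\|f\|_j .$$
Since $f\perp W_j$, it follows that $f$ is within $C\beta+o(1)\|f\|_j$ of a multiple of $u_{k+1}$. But
$$\int_M\phi(b_{z_0})\lan\na u_{k+1},\nu\ran=-\int_E\lan\na\phi(b_{z_0}),\na u_{k+1}\ran$$
converges to its value in the model, which is at least $c$. So the bound on the integral over $M$, with the gradient estimate, forces $\|f\|_j\le C\beta+o(1)\|f\|_j$. This proves \eqref{coplanar}.

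Let $T_j\subset V$ be the orthogonal projection of $W_j$, and let $T_0\subset\cL_0$ be the span of $u_1,\dots,u_k$. These are hyperplanes in $V$. Let $G_j$ be the largest $\dist_j$ from a unit element of $W_j$ to $V$. Let $\vartheta_j$ be the angle between $T_j$ and $T_{j-1}$ for $(\cdot,\cdot)_j$.

Let $j\ge2$. By \eqref{b2}, \eqref{beta}, and \eqref{coplanar} at index $j-1$, a unit element of $W_j$ is within $C(\xi_j+\xi_{j-1})$ of $W_{j-1}$. With \eqref{decay} this gives
\begin{equation}\label{rec1}
G_j\le\tfrac12G_{j-1}+C(\xi_j+\xi_{j-1}),\qquad\vartheta_j\le C(G_j+G_{j-1}+\xi_j+\xi_{j-1}).
\end{equation}

\emph{Step 3: oscillation of the metric coefficients.} Put
$$Q_j(f)=r_j^2\fint_{\frac12D_j}|\na^2f|^2+\Rb(\na f),\qquad O_j(f,h)=\fint_{D_j}\big|\lan\na f,\na h\ran-(f,h)_j\big|.$$
Bochner's formula gives $Q_j(f)\le C\|f\|_j^2$ for harmonic $f$. With \eqref{b1} we get $Q_j(f)\le C(G_j+\xi_j)^2\|f\|_j^2$ for $f\in T_j$.

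Now $\Delta\lan\na f,\na h\ran=2\lan\na^2f,\na^2h\ran+2\Ric(\na f,\na h)$. On $\frac12D_{j-1}$, split $\lan\na f,\na h\ran$ into a harmonic function and a function with zero boundary values. Apply the gradient estimate to the first part. Bound the second in $L^1$ by the $L^1$ norm of its Laplacian, using \eqref{CS}. For large $K$ we get
\begin{equation}\label{osc}
O_j(f,h)\le\tfrac18O_{j-1}(f,h)+C\sqrt{Q_{j-1}(f)Q_{j-1}(h)}.
\end{equation}
Let $Z_j$ be the supremum of $O_j(f,h)$ over unit $f\in T_j$ and unit $h\in V$. Let $Y_j$ be its supremum over unit $f,h\in T_j$. Put $\gamma_j=\xi_j+G_j+\vartheta_j+Z_j$.

Write each unit element of $T_j$ as an element of $T_{j-1}$ plus an element of $V$ of norm at most $\vartheta_j$. Apply \eqref{osc} to the terms without a remainder. For $j\ge2$ this yields
\begin{equation}\label{rec2}
Z_j\le\tfrac12Z_{j-1}+C(G_{j-1}+\xi_{j-1}+\vartheta_j),\qquad Y_j\le\tfrac12Y_{j-1}+C(\gamma_{j-1}^2+\gamma_j^2).
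\end{equation}
In the second inequality the terms with a remainder are bounded by $C\vartheta_j(Z_j+\vartheta_j)$. The initial values $G_1,\vartheta_1,Z_1,Y_0,Y_1$ are $o(1)$. So \eqref{rec1} and \eqref{rec2} give \eqref{c1}, and the same bound for $\sum_{i\le j}Y_i$.

\emph{Step 4: the charts.} Let $\pi_0=(u_1,\dots,u_k)$, with components in $T_0$. Given $\pi_{j-1}$, let $h\in V$ be a unit normal to $T_j$ for $(\cdot,\cdot)_j$, and set
$$\pi_j=\pi_{j-1}-(\pi_{j-1},h)_j\,(h-h(z_0)).$$
The components of $\pi_j$ lie in $T_j$. As long as those of $\pi_{j-1}$ have norm at most $2$, we have $|(\pi_{j-1},h)_j|\le C\vartheta_j$. Then the Gram matrix of $\pi_j$ on $D_j$ differs from that of $\pi_{j-1}$ on $D_{j-1}$ by at most $C(Y_{j-1}+\vartheta_j^2)$. Hence it stays within $o(1)+C\sum_{i\le j}\xi_i^2$ of the identity. This preserves the bound on the norms. It also gives \eqref{c3}, since $T_j$ is $o(1)$-close to the span of the coordinates along the edge.

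Finally, let $x\in\cA_j$ and $w=b_{x,r_j}-b_{z_0,r_j}$. By \eqref{coplanar} and $h\perp T_j$,
$$\fint_{D_j}|\lan\na h,\na w\ran|\le Cr_j\big(Z_j+G_j+\xi_j+\beta(x,r_j)\big).$$
So \eqref{value} gives $|h(x)-h(z_0)|\le Cr_j(\gamma_j+\beta(x,r_j))$, and \eqref{c2} follows.
\end{proof}

\begin{proposition}\label{neck}
There are $L,\tau,\eta>0$, depending on $n,v,\ep$, with the following property. Let $\rr:M\to(0,1]$ be $\frac1{10}$-Lipschitz. Suppose that $B_t(y)$ is $\eta$-flat whenever $y\in M\cap B_{1000}(p)$ and $\rr(y)\le t\le1$. Then every disjoint family of singular balls $B_{t_x}(x)$ with $x\in B_1(p)$ and $\rr(x)\le t_x\le1$ satisfies $\sum t_x^k\le L$.
\end{proposition}

\begin{proof}
If $k=0$, the edge is a point. Then \eqref{edge}, applied at the distance between two centers, shows that there is at most one ball. So let $k\ge1$. We choose first a large constant $\Lambda$, then $L$, then $\tau$, and then $\eta$. The constants $C,c$ depend on none of these.

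\emph{Step 1: a smallest counterexample.} Call a disjoint family of singular balls with $\rr(x)\le t_x\le1$ a \emph{packing}, and associate to it $\mu=\sum t_x^k\delta_x$. Since $N$ is smooth, the radii of singular balls have a positive lower bound.

Suppose that the proposition fails. Consider the balls $B_r(p')$ with $r$ dyadic and $d(p,p')+1000r\le1000$ that contain the centers of a packing with radii at most $r$ and mass greater than $Lr^k$. Choose one with least $r$, and rescale it to be $B_1(p)$. The hypotheses persist, with $\rr$ truncated at $1$ and $\eta$ replaced by $C\eta$. By minimality and a covering argument, every packing now satisfies
\begin{equation}\label{ahlfors}
\mu\{x\in B_s(y):t_x\le20s\}\le CLs^k\qquad\text{for }s\le100,\ y\in B_{200}(p).
\end{equation}
From now on $\mu$ is the violating packing, of mass greater than $L$.

\emph{Step 2: the errors are summable.} In this step, sums run over dyadic $r\in[t_x/20,1]$. Consider the measure $\sum_rr^2\,d\mu(x)\,\delta_r$ on pairs $(x,r)$. By \eqref{ahlfors}, it gives mass at most $CLs^{k+2}=CLs^n$ to $\{x\in B_s(y),\ r\le s\}$. So it is a Carleson measure over $M$, which is Ahlfors regular by \eqref{basic}. Carleson's embedding theorem and \eqref{basic} give
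\begin{equation}\label{carleson}
\int\sum_r\Big(r\fint_{M\cap B_{50r}(x)}|A|\Big)^2d\mu(x)\le CL\int_{M\cap B_{51}(p)}|A|^2\le CL.
\end{equation}

If $y\in U\cap B_{51}(p)$, then $B_{\rr(y)}(y)$ is singular. Otherwise $s^{1-n}\int_{B_s(y)}e\le\eta_1$ would hold for $s\le\tau\rr(y)$ by the choice of $\ep$, and for larger $s$ by Lemma \ref{normal}, because $\eta\ll\tau$.

Let $\alpha_0(x,r)=r^{-n}\cH^n(U\cap B_{50r}(x))$. On $B_{50r}(x)$ we have $\rr\le Cr$. By \eqref{edge}, $U\cap B_{50r}(x)$ lies within $o(1)r$ of the edge, and so $\alpha_0=o(1)$. Choose a packing $\{B_{s_l}(y_l)\}$ with $s_l=\rr(y_l)$ whose fivefold enlargements cover $U\cap B_{51}(p)$. If $B_{5s_l}(y_l)$ meets $B_{50r}(x)$, then $s_l\le Cr$ by the Lipschitz bound on $\rr$. Using \eqref{ahlfors} for both packings,
$$\int\sum_r\alpha_0\,d\mu\le CL\sum_ls_l^n\sum_{r\ge cs_l}r^{k-n}\le CL\sum_ls_l^k\le CL^2.$$
Hence $\int\sum_r\alpha_0^2\,d\mu\le o(1)L^2\le L$ for small $\tau,\eta$. By \eqref{beta} and \eqref{carleson}, the $\mu$-average of $\sum_r\beta^2$ is at most $C$. Discarding at most half of the mass, we may assume that
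\begin{equation}\label{C0}
\sum_r\beta(x,r)^2\le C_0\qquad\text{on }\cA=\mathrm{spt}\,\mu,
\end{equation}
with $C_0$ independent of $L$ and $\Lambda$.

\emph{Step 3: weights.} For $r_j=K^{-j}$ define
$$d\mu_j(x)=\prod_{0\le i\le j,\ 20r_i\ge t_x}\big(1+\Lambda\beta(x,r_i)^2\big)\,d\mu(x).$$
Then $\mu\le\mu_j\le\mu_{j+1}\le e^{\Lambda C_0}\mu$. Put
$$L_*=\max\{r_j^{-k}\mu_j(B_{r_j}(x)):x\in\cA,\ j\ge0,\ t_x\le20r_j\}.$$
We have $L_*\ge cL$, so by the choice of $L$ we can make $e^{-\Lambda C_0}L_*$ as large as we wish. Shift the indices so that the maximum is attained at a ball $B_{r_0}(x_0)$. We shall construct an infinite chain starting there. This is a contradiction, since $\cA$ is finite and $t_{x_j}\le20r_j\to0$.

Fix a smooth probability density $\psi$ supported in $B_{1/2}\subset\R^k$. Let $\varphi$ be the infinite convolution of the densities $K^{ik}\psi(K^i\,\cdot)$, $i\ge0$. Then $0\le\varphi\in C_c^\infty(B_1)$, so $\sqrt\varphi$ is Lipschitz, and
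\begin{equation}\label{refine}
\varphi(y)=\int\psi(y')\,K^k\varphi(K(y-y'))\,dy'.
\end{equation}
Together with the chain we construct $y_j\in\R^k$ such that
\begin{equation}\label{ind}
I_j:=r_j^{-k}\int_{\cA_j}\varphi\Big(\frac{\pi_j-y_j}{r_j}\Big)d\mu_j\ge c_1L_*,\qquad\sum_{1\le i\le j}\xi_i^2\le\frac C\Lambda.
\end{equation}
Along any chain, covering $\cA_j$ by balls of radius $r_j$ gives $\mu_j(\cA_j)\le CL_*r_j^k$, and hence $I_j\le CL_*$.

For $j=0$, disjointness gives $t_x\le20r_0$ on $\cA_0$. Averaging over $y_0$ in a ball of radius $3r_0$, we find $y_0$ with $I_0\ge2c_1L_*$, where $c_1=c_1(n)$.

\emph{Step 4: extending the chain.} Suppose that \eqref{ind} holds up to $j-1$. By \eqref{refine} there is $y_j$ such that the function $\Phi=1_{\cA_{j-1}}\varphi((\pi_{j-1}-y_j)/r_j)$ satisfies
\begin{equation}\label{next}
r_j^{-k}\int\Phi\,d\mu_{j-1}\ge I_{j-1}\ge c_1L_*.
\end{equation}
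Choose $x_j$ with $\Phi(x_j)>0$. For large $\Lambda$, \eqref{c3} shows that $\{\Phi>0\}\subset\cA_j$.

Suppose that some $x\in\cA_j$ had $t_x>20r_j$. Disjointness would give $\cA_j=\{x_j\}$. Since $t_{x_j}\le20r_{j-1}$, the left side of \eqref{next} would be at most $Ce^{\Lambda C_0}$. The size of $L_*$ excludes this.

Let $\mathbb P$ be the probability measure proportional to $\Phi\mu_{j-1}$, and put $\xi_j^2=2\int\beta(x,r_j)^2d\mathbb P$. Fix $s=r_{j+m}$, with $m$ to be chosen. Every $x\in\cA_j$ satisfies $\mu_{j-1}(B_s(x))\le L_*s^k$. If $t_x\le20s$, this follows from the definition of $L_*$. Otherwise $B_s(x)$ contains a single atom, of mass at most $e^{\Lambda C_0}(20r_j)^k$, and it follows from the size of $L_*$.

By \eqref{next}, the $s$-neighborhood of an affine $(k-1)$-plane in the edge therefore has $\mathbb P$-measure at most $Cs/r_j$. Fix $m=m(n,v,\ep)$ so that this is at most $\frac14$. Since $\mathbb P\{\beta\le\xi_j\}\ge\frac12$, we can choose $z_0,\dots,z_k$ one after another as required for a chain, with $c_2=K^{-m}$. Lemma \ref{charts} now provides $\pi_j$.

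Write $\beta=\beta(x,r_j)$, and fix $c'$ with $c'\beta^2\le\frac12$. By \eqref{c2} and the Lipschitz bound on $\sqrt\varphi$, on $\cA_j$ we have
$$\varphi\Big(\frac{\pi_j-y_j}{r_j}\Big)\ge\Phi-C\sqrt\Phi\,\gamma_j(\gamma_j+\beta)\ge(1-c'\beta^2)\Phi-C\gamma_j^2.$$
For $\Lambda\ge4c'$ we have $(1+\Lambda\beta^2)(1-c'\beta^2)\ge1+\Lambda\beta^2/4$. Integrating against $\mu_j$ gives
$$I_j\ge\big(1+\tfrac18\Lambda\xi_j^2\big)I_{j-1}-CL_*\gamma_j^2.$$
Sum these inequalities and use \eqref{c1}:
$$CL_*\ge I_j\ge2c_1L_*-o(1)L_*+\big(\tfrac18c_1\Lambda-C\big)L_*\sum_{1\le i\le j}\xi_i^2 .$$
For large $\Lambda=\Lambda(n,v,\ep)$ this proves \eqref{ind} at index $j$, and completes the proof.
\end{proof}

\section{Volume estimates for singular sets}

Fix a small $\delta>0$. We say that $B_r(p)$, with $p\in M$, has \emph{class $\theta$} if $\kappa r\le\delta$, the assumptions of \S2 hold on $B_{3r/\delta}(p)$, and $\Theta(y,r/\delta)\ge\theta$ for all $y\in M\cap B_{r/\delta}(p)$. The class is inherited by the balls $B_s(y)$ with $y\in M\cap B_{2r}(p)$ and $s\le r/2$.

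\begin{lemma}\label{cover}
For each $\eta'>0$ there is $C_1$ such that the following holds for all small $\delta$. If $B_1(p)$ has class $\theta$, then $M\cap B_1(p)$ is covered by at most $C_1$ balls centered on $M$, with radii $s_l\in[1/C_1,1/2]$, and those that are not $\eta'$-flat satisfy $\sum s_l^k\le\frac12$.
\end{lemma}

\begin{proof}
Otherwise we pass to a limit pair $(X,F)$ along $\delta\to0$ and $C_1\to\infty$. Consider the points of $\partial F\cap\overline{B_1}$ that lie in no $\frac{\eta'}{10}$-flat ball of radius at most $\frac12$. They form a compact set, which is $\cH^k$-null by Lemma \ref{aeflat}. So $\partial F\cap\overline{B_1}$ has a finite cover of the required kind. This cover transfers to the approximating manifolds, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{effective}(i)]
Take $L,\tau,\eta$ from Proposition \ref{neck} and $\eta_*$ from Lemma \ref{improve}. Put $\eta''=\min\{\eta,\eta_*\}/C$ with $C$ large. Let $\lambda$ be a dyadic number given by Lemma \ref{improve} for the accuracy $\eta''/C$, and put $\eta'=\lambda\eta''/C$. Take $C_1$ from Lemma \ref{cover}, and set $\sigma=1/(4C_1L)$. We choose $\delta$ last.

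Fix an integer $m$. Let $P_\theta$ be the supremum of $\sum t_l^k$ over all unit balls of class $\theta$, and all families of at most $m$ disjoint singular balls with centers in the unit ball and radii $t_l\le1$. Let $P_\theta^\flat$ be the same supremum over $\eta'$-flat unit balls of class $\theta$. These numbers are finite, and they vanish for $\theta>1-\ep$. Let $\theta\le1-\ep$.

Given a covering, the members of a family that are larger than the least covering radius are bounded in number. Each other member can be counted in a covering ball that contains its center. So Lemma \ref{cover} gives
\begin{equation}\label{P1}
P_\theta\le C+C_1P^\flat_\theta+\tfrac12P_\theta.
\end{equation}

Now let $B_1(p)$ be $\eta'$-flat and of class $\theta$. For $y\in M\cap B_1(p)$ and $t\le1$, put
$$\Sigma(y,t)=\{z\in M\cap B_t(y):\Theta(z,\delta t)\le\theta+\delta\}.$$
Call $B_t(y)$ \emph{sparse} if $\Sigma(y,t)$ can be covered by balls centered in it, with radii $s\in[\delta t,t/2]$ and $\sum s^k\le\sigma t^k$. Let $\rr_0(y)$ be the largest dyadic $t\le1$ for which $B_t(y)$ is sparse. It is positive because $N$ is smooth.

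We claim that, if $\delta$ is small, $B_t(y)$ is $\eta''$-flat for all dyadic $t\in(\rr_0(y),1]$. For $t\ge\lambda$ this follows from the choice of $\eta'$. By induction it suffices to show that $B_t(y)$ is $\eta''$-flat whenever it is not sparse and $B_{t/\lambda}(y)$ is $\eta''$-flat.

Suppose that this fails along a sequence $\delta\to0$. Rescale to $t=1$ and pass to a limit pair. The limit of $\Sigma(y,1)$ has positive $\cH^k$-measure, since otherwise a finite cover would make the balls sparse. At each of its points $o$, the ratio $\Theta(o,\cdot)$ is a constant $a\le1-\ep$. By Lemma \ref{aeflat}, the limit space is $X_a$ and $o$ is on the axis. The ball $B_{1/\lambda}(o)$ is $\eta_*$-flat, so $B_1(o)$ is $\eta''/C$-flat by Lemma \ref{improve}. This contradiction proves the claim.

By the claim, the function
$$\rr(y)=\min\Big\{1,\ \inf_{z\in M\cap B_1(p)}\Big(\frac{\rr_0(z)}5+\frac{d(y,z)}{10}\Big)\Big\}$$
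satisfies the hypotheses of Proposition \ref{neck}. Consider a family of disjoint singular balls $B_{t_l}(y_l)$. Those with $t_l\ge\rr_0(y_l)/5$ contribute at most $L$ to $\sum t_l^k$. For each of the others, $B_{\rr_0(y_l)/5}(y_l)$ is singular too. By Vitali's lemma and Proposition \ref{neck}, these other balls are contained in sparse balls $B_t(y)$ with $\sum t^k\le L$.

In each such sparse ball, cover $\Sigma(y,t)$ as in the definition. Cover the rest of $M\cap B_t(y)$ by at most $C(\delta)$ balls of radius $c\delta^3t$, centered at points $z$ with $\Theta(z,\delta t)>\theta+\delta$. These have class $\theta+\delta/2$, because $\Theta(\cdot,r)$ is $C/r$-Lipschitz. Hence
\begin{equation}\label{P2}
P^\flat_\theta\le L+L\sigma P_\theta+LC(\delta)(1+P_{\theta+\delta/2}).
\end{equation}
Inequalities \eqref{P1} and \eqref{P2} give $P_\theta\le C(1+P_{\theta+\delta/2})$. After at most $2/\delta+1$ steps we obtain $P_\theta\le C$ for all $\theta$, independently of $m$.

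Under the hypotheses of the theorem, $M\cap B_1(p)$ is covered by boundedly many balls of a definite radius and of some class $\theta(n,\kappa,v)>0$. This proves (i).
\end{proof}

Applying (i) to balls of radius $r/\tau$, we see that
\begin{equation}\label{mink}
\{y\in M\cap B_1(p):\Theta(y,r)\le1-\ep\}\ \text{ is covered by $Cr^{-k}$ balls of radius $r$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{effective}(ii)]
We use a new small $\delta$, and first consider unit balls of class $1-\delta$. As $\delta\to0$, their limit pairs are Euclidean, with singular set of dimension at most $n-7$. So the proof of Lemma \ref{cover}, with (P5), gives a cover by balls of radii $s_l\in[c,\frac12]$ of two kinds. In those of the first kind, every ball of radius at most $c$ centered on $M$ is $\ep$-regular. Those of the second kind satisfy $\sum s_l^{n-3}\le1$, and are absent if $n<7$.

Let $\mathcal N(r)$ be the largest number of $r$-separated points $y\in M$, in a unit ball of class $1-\delta$, for which $B_r(y)$ is not $\ep$-regular. For $r\le c$, the cover bounds the number of such points by $\sum\mathcal N(r/s_l)$, summed over the second kind. Induction on the scale gives $\mathcal N(r)\le Cr^{3-n}$.

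In general, take an $r$-separated set of such points in $M\cap B_1(p)$. For each of them, let $t(y)$ be the least $t\in\{r,2r,4r,\dots\}$ such that $t\ge c$ or $\Theta(y,t)\le1-\delta/2$. By \eqref{mink}, the points with $t(y)=t$ are covered by $Ct^{2-n}$ balls of radius $c\delta^2t$ centered at such points. If $t>r$, these balls have class $1-\delta$. So the total number of points is at most
$$C\sum_{t\ge r}t^{2-n}(t/r)^{n-3}\le Cr^{2-n}.$$
This proves (ii).
\end{proof}

\section{Rectifiability in the limit space}

\begin{proof}[Proof of Theorem \ref{main}]
Pass to a subsequence along which the sets bounded by $M_i$ converge. A finite family of disjoint balls centered on $M_\infty$ lifts to $N_i$ after a slight shrinking. By volume convergence, Theorem \ref{effective}(i) and its rescalings therefore hold locally on $M_\infty$. This proves (i). It also shows that $\mu=\cH^k|_P$ satisfies $\mu(B_r(x))\le Cr^k$.

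Outside $\cS$, assertion (iii) is contained in \cite[Theorem 1.2]{D}. So it suffices to prove (ii) and (iii) on the compact set $P$.

\emph{Lower density.} Let $\sigma>0$. The points of $P$ with $\liminf_{r\to0}r^{-k}\mu(B_r(x))=0$ can be covered by balls $B_{5s_l}(x_l)$ of measure at most $\sigma s_l^k$, with $x_l\in P$ and the $B_{s_l}(x_l)$ disjoint. The packing estimate bounds their total measure by $C\sigma$, so these points form a null set.

By Egorov's theorem, we may thus work on a compact set $P'\subset P$ on which $\Theta(\cdot,r)\to\Theta$ uniformly, and on which $\mu(B_r(x))\ge c'r^k$ for all $r\le c'$, with some $c'>0$. At almost every $x\in P'$ we also have $\mu(B_r(x)\setminus P')=o(r^k)$. In any tangent at such a point, the limit $P'_\infty$ of $P'$ is the support of the limit of the rescaled measures $\mu$. In particular $\cH^k(P'_\infty)>0$. At every point of $P'_\infty$ the volume ratio is the constant $a=\Theta(x)$. By Lemma \ref{aeflat}, the tangent space is $X_a$ and $P'_\infty$ lies on its axis.

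\emph{Uniqueness of the tangent.} Lemma \ref{cover} passes to the limit. Iterating it shows that $\cH^k$-a.e. $x\in M_\infty$ is the center of arbitrarily small $\eta_*/C$-flat balls. Let $x$ also be as in the previous paragraph. By Lemma \ref{improve} and compactness there is $\lambda$ such that, for all small $r$, if $B_r(x)$ is $\eta_*/C$-flat then so is $B_{\lambda r}(x)$. So flat balls occur along a geometric sequence of radii.

Every tangent at $x$ is therefore $\eta_*$-flat at arbitrarily large radii. By Lemma \ref{improve}, its unit ball is $\eta$-flat for every $\eta>0$. Hence the tangent is a model. This proves (iii), and shows that $P'_\infty$ lies in the edge.

\emph{Rectifiability.} We may assume $k\ge1$. Consider all balls $B_s(y)$ with $y\in M_\infty\setminus P'$ near $P'$, $s=d(y,P')/10$ and $\Theta(y,\tau s)\le1-\ep/2$. Here $\tau$ comes from the packing estimate on $M_\infty$ for $\ep/2$. Select a maximal disjoint subfamily $\{B_{s_l}(y_l)\}$. Then $\sum s_l^k<\infty$. Every ball of the family meets a selected one, and two balls of the family that meet have comparable radii.

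Suppose that, in a tangent at $x$ along $r_i\to0$, some point of the edge is not in $P'_\infty$. By volume convergence, the family contains balls of radius comparable to $r_i$ at distance $O(r_i)$ from $x$. So for some integer $m$, the point $x$ lies in infinitely many of the balls $B_{ms_l}(y_l)$. Since $\sum s_l^k<\infty$, such points form an $\cH^k$-null set.

Thus $P$ has finite $\cH^k$-measure. At almost every point its lower density is positive, and the support of every tangent measure is isometric to $\R^k$. By Bate's theorem \cite[Theorem 1.2]{B}, a subset of a complete metric space with these properties is $k$-rectifiable. This proves (ii).
\end{proof}

\begin{remark}\label{currents}
Theorems \ref{main} and \ref{effective}(i) also hold for the supports of minimizing integral currents $T$ in oriented manifolds, with constants that depend in addition on a bound for the mass. Some such bound is needed, as stacks of parallel hypersurfaces show.

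Indeed, intersection with $T$ defines a homomorphism $\pi_1(B_1(y))\to\mathbb Z$. It vanishes on loops in $B_\lambda(y)$ if $\lambda=\lambda(n,\kappa,v)$ is small. Otherwise it would be nonzero on a loop at $y$ of length at most $3\lambda$. As in \cite{A2}, a ball of radius $\frac12$ in the associated cyclic cover would then have volume at least $c/\lambda$, contradicting Bishop's inequality. So in $B_\lambda(y)$ the current is a sum of boundaries of nested minimizing sets \cite[\S27, \S37]{S1}. By \eqref{basic}, only boundedly many of them meet $B_{\lambda/2}(y)$, and we apply our results to each. For (iii), note that nested half-spaces with a common boundary point coincide.
\end{remark}

\end{document}
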